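\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\de}{\partial}
\newcommand{\debar}{{\overline{\partial}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Yuk}{\operatorname{Yu}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bl}{\boldsymbol{l}}

\begin{document}

\title{Graph coordinates for local period maps and Yukawa algebras}
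\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bandiera and Manetti which expresses the top local period map of a compact K\"ahler manifold as an explicit $L_\infty$ morphism. The proof rests on the Leibniz rule in a convolution algebra, and gives a closed formula for every step of the Hodge filtration. We deduce directly their model of the Yukawa algebra and its formality for K3 surfaces.
\end{abstract}

\maketitle

\section*{Introduction}

The idea of this paper is already visible on the classical period map, so we start there, informally. Let $X$ be a compact K\"ahler manifold of dimension $n$, and split its harmonic forms as
\[ H^*(X,\C)=U\oplus V,\qquad U=H_X^{\ge p,*},\quad V=H_X^{<p,*}.\]
A small integrable Beltrami differential $\xi$ moves $U$ to a nearby subspace $F^pH^*(X_\xi,\C)$, which is the graph of a linear map $U\to V$. To find this map, one extends the forms of $U$ to closed forms lying in the deformed Hodge filtration and takes their harmonic projections. This gives a pair of maps $u\colon U\to U$, $v\colon U\to V$, and the period of $\xi$ is the quotient $vu^{-1}$.

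In deformation theory one asks for more. Fiorenza and Manetti \cite{FMcartan,FMperiods} lifted the period map to an $L_\infty$ morphism from the Kodaira--Spencer algebra $KS_X$ to a large mapping cone. Such a morphism is defined on forms of all degrees, integrable or not, and it is not determined by the periods of actual deformations. The main theorem of Bandiera and Manetti \cite[Thm.~6.9]{BM} computes, for $p=n$, all of its Taylor coefficients once the cone is replaced by its minimal model $\Hom^*(U,V)[-1]$. Their proof has several stages: an $A_\infty$ isomorphism between two associative mapping cones, a homotopy transfer to an algebra of derived products, a summation over ordered partitions, a second homotopy transfer to harmonic forms, and the composition of the resulting morphisms \cite[Sections 5 and 6]{BM}. We know of no other proof. That the cone is homotopy abelian has simple proofs \cite{IM,FMAJ}, and the period map has been treated by higher categorical methods \cite{FioMart,DiNatale}; the difficulty here lies in the explicit higher coefficients.

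We show that all these stages can be replaced by the formula $vu^{-1}$, applied to the \emph{universal} Maurer--Cartan element of the cone. Then $u$ and $v$ are operator valued formal series on the cone, and their Chevalley--Eilenberg differentials satisfy one and the same linear equation,
\[ Du=u\delta,\qquad Dv=v\delta .\]
Hence $D(vu^{-1})=0$, which says exactly that $vu^{-1}$ is an $L_\infty$ morphism. It is a quasi-isomorphism by inspection of its linear term (Proposition~\ref{prop.graph}). Composing it with the Fiorenza--Manetti morphism is a substitution, after which $u=1$ if $p=n$, and the formula of \cite{BM} is the expansion of $v$ (Theorem~\ref{thm.period}). Apart from Hodge theory, the proof uses only the cone and the morphism of Fiorenza and Manetti, which are needed to state the theorem.

The other two results announced in the introduction of \cite{BM} follow quickly. The model of the Yukawa algebra (Theorem~\ref{thm.yukawa}) needs neither $L_\infty$ extensions nor derived brackets. Its formality for K3 surfaces (Theorem~\ref{thm.K3}), obtained in \cite{BM} from the Tian--Todorov lemma, is an instance of the Morse lemma. The $A_\infty$ comparison results of \cite{BM}, and the non-minimal models without Green's operator found there, are neither used nor reproved.

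The ingredients have a history. For an integrable $\xi$, the extension of harmonic forms that we use is the one of \cite[Lemma 2.2]{BM}; compare \cite{FMperiods}. It appears analytically in the work of Liu--Zhu \cite{LZ} and Liu--Shen \cite{LS}, and the latter compute the period matrix with it. Identity \eqref{equ.perturbation} below is part of the ordinary perturbation lemma \cite{HK}, which Chuang and Lazarev \cite{CL} formulate inside an abstract DG-algebra. Convolution algebras were used by Bandiera, Lepri and Manetti \cite{BLM} to construct $L_\infty$ liftings of semiregularity maps. The component of the period morphism with values in $H_X^{n-1,*}$ goes back to Manetti \cite{CCK}. What we add is the observation that the graph coordinate is itself a quasi-isomorphism, defined on the whole cone.

\bigskip
\section{Review of the Fiorenza--Manetti morphism and of Hodge theory}
\label{sec.review}

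We work over $\C$, with the Koszul rule and the sign conventions of \cite{BM}. An $L_\infty[1]$ algebra is a graded vector space $N$ with a square zero coderivation $Q$ of degree $1$ on the symmetric coalgebra $(S(N),\Delta)$, $S(N)=\bigoplus_{k\ge0}N^{\odot k}$, such that $Q(1)=0$. Morphisms are morphisms of coaugmented DG-coalgebras. Coderivations and morphisms are determined by their corestrictions, whose components on the spaces $N^{\odot k}$ are the Taylor coefficients; those of $Q$ are written $q_k$. A morphism is strict if it has only a linear coefficient. It is a quasi-isomorphism (resp.\ a fibration) if its linear coefficient is a quasi-isomorphism (resp.\ surjective). We call $N$ \emph{trivial} if $Q=0$. For a DG-Lie algebra $L$, the structure on $L[1]$ is
\[ q_1(s^{-1}l)=-s^{-1}dl,\qquad q_2(s^{-1}l_1\odot s^{-1}l_2)=(-1)^{|l_1|}s^{-1}[l_1,l_2],\]
where $s$ denotes the shift map of degree $+1$.

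Fix a compact K\"ahler manifold $X$ of dimension $n$ and an integer $0\le p\le n$. Let $(A,d=\de+\debar)$ be the de Rham complex of $X$ and put
\[ F=A_X^{\ge p,*},\qquad M=\Hom^*(A,A),\qquad L=\{f\in M\mid f(F)\subset F\}.\]
The Fiorenza--Manetti cone of the inclusion $L\subset M$ \cite{FMcartan,FMcone} is the $L_\infty[1]$ algebra $C=L[1]\times M$ whose nonzero brackets are the above $q_2$ on $L[1]^{\odot2}$ and
\begin{equation}\label{equ.cone}
\begin{split}
q_1(s^{-1}l,m)&=(-s^{-1}[d,l],\,[d,m]-l),\\
q_{k+1}(s^{-1}l\odot m_1\odot\cdots\odot m_k)&=-\frac{B_k}{k!}\sum_{\sigma\in S_k}\varepsilon(\sigma)[\cdots[l,m_{\sigma(1)}],\ldots,m_{\sigma(k)}]\in M,\quad k\ge1.
\end{split}
\end{equation}
Here $\varepsilon(\sigma)$ is the Koszul sign and $\sum_kB_kt^k/k!=t/(e^t-1)$.

Let $KS_X=(A_X^{0,*}(\Theta_X),-\debar,[-,-])$ be the Kodaira--Spencer algebra. For $\xi\in KS_X$ write $\bi_\xi\in M$ for the contraction with $\xi$, and $\bl_\xi=[\de,\bi_\xi]$. These operators have bidegrees $(-1,|\xi|)$ and $(0,|\xi|)$ respectively, and $[\bi_\xi,\bi_\eta]=0$. By the Cartan formulas,
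\[ \sP^p\colon KS_X[1]\to C,\qquad s^{-1}\xi\mapsto(s^{-1}\bl_\xi,\bi_\xi),\]
is a strict morphism \cite[Cor.~3.7]{FMperiods}. This is the $L_\infty$ lifting of the $p$th period map. The link with geometry is that, for an integrable $\xi$ over a local Artin algebra $B$, the $p$th step of the deformed Hodge filtration is the subcomplex $F_\xi=e^{\bi_\xi}(F\otimes B)$ \cite[Thm.~5.1]{FMperiods}. As in \cite{BM}, we are interested in replacing the target of $\sP^p$.

\begin{definition}
An \emph{algebraic model of the $p$th period map} is the composition of $\sP^p$ with a quasi-isomorphism of $L_\infty[1]$ algebras $C\to C'$.
\end{definition}

Finally, let $H=H_X^{*,*}$ be the space of harmonic forms, with zero differential. Let $\imath\colon H\to A$ be the inclusion, $\pi\colon A\to H$ the harmonic projection, $G_\debar$ the Green operator and $h=-\debar^*G_\debar$. The Hodge decomposition gives $[\debar,h]=\imath\pi-1$, and the K\"ahler identities give $[\de,h]=0$, see \cite[Ch.~5, 6]{Voisin}. Thus
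\begin{equation}\label{equ.hodge}
d\imath=0,\qquad \pi d=0,\qquad \pi\imath=1,\qquad \pi h=0,\qquad [d,h]=\imath\pi-1 .
\end{equation}
The operator $h$ has bidegree $(0,-1)$, so it preserves $F$. We put $U=H_X^{\ge p,*}$ and $V=H_X^{<p,*}$. We write $\imath_U$ for the restriction of $\imath$ to $U$, and $\pi_U,\pi_V$ for the two components of $\pi$; note that $\pi_V(F)=0$.

\bigskip
\section{Formal series on the mapping cone}
\label{sec.series}

Let $(N,Q)$ be an $L_\infty[1]$ algebra and $(E,d_E)$ a complex. A \emph{series} on $N$ with values in $E$ is an element $f\in\Hom^*(S(N),E)$, and its differential is
\[ Df=d_E\circ f-(-1)^{|f|}f\circ Q .\]
The constant term of $f$ is $f(1)$. We call $f$ constant (resp.\ linear) if it vanishes on $N^{\odot k}$ for $k\ne0$ (resp.\ $k\ne1$). Two series whose values are composable operators between complexes are multiplied by convolution: $fg$ is $(f\otimes g)\circ\Delta$ followed by the composition of operators. The following facts are direct consequences of the definitions, cf.\ \cite[Sec.~2.1]{LV}.

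\begin{enumerate}
\item The product is associative, $D^2=0$, and $D(fg)=(Df)g+(-1)^{|f|}f\,Dg$. An operator $a$, viewed as a constant series, has $Da=[d,a]$.

\item If $f$ has no constant term, then $f^k$ vanishes on $N^{\odot j}$ for $j<k$. So $e^f$ and $(1-f)^{-1}$ are defined for such an endomorphism valued $f$ of degree $0$.

\item If $f_1,\ldots,f_k$ are linear and $f_2,\ldots,f_k$ have degree $0$, their product is supported on $N^{\odot k}$, where
\begin{equation}\label{equ.product}
(f_1\cdots f_k)(c_1\odot\cdots\odot c_k)=\sum_{\sigma\in S_k}\varepsilon(\sigma)f_1(c_{\sigma(1)})\cdots f_k(c_{\sigma(k)}).
\end{equation}
Since $\Delta$ is cocommutative, the same formula holds with the products on both sides replaced by iterated commutators.

\item For a morphism $K\colon N'\to N$, the substitution $f\mapsto f\circ K$ preserves constants, products and $D$.

\item A morphism from $N$ to a trivial algebra $T$ is the same thing, by corestriction, as a $T$-valued series $f$ of degree $0$ with $f(1)=0$ and $Df=0$.
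\end{enumerate}

The cone $C$ carries two tautological linear series with values in $M$,
\[ \lambda(s^{-1}l,m)=l,\qquad \mu(s^{-1}l,m)=m,\]
of degrees $1$ and $0$ respectively. The values of $\lambda$ preserve $F$. The next lemma is the universal form of the description of Maurer--Cartan elements of $C$ given in \cite{FMcartan,FMcone}.

\begin{lemma}\label{lem.universal}
We have $D(e^\mu)=e^\mu\lambda$ and $D\lambda=-\lambda^2$.
\end{lemma}

\begin{proof}
Let $\theta=[-,\mu]$. On $C^{\odot1}$ we have $D\mu(s^{-1}l,m)=[d,m]-([d,m]-l)=l$. On $C^{\odot k+1}$, $k\ge1$, we have $D\mu=-\mu\circ q_{k+1}=\frac{B_k}{k!}\theta^k(\lambda)$, by \eqref{equ.cone} and \eqref{equ.product}. Thus $D\mu=\frac{\theta}{e^\theta-1}(\lambda)$, and the usual formula for the derivative of an exponential gives
\[ e^{-\mu}D(e^\mu)=\int_0^1e^{-t\mu}(D\mu)e^{t\mu}\,dt=\frac{e^\theta-1}{\theta}(D\mu)=\lambda .\]
The second identity follows from $0=D^2(e^\mu)=e^\mu(\lambda^2+D\lambda)$.
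\end{proof}

\bigskip
\section{Graph coordinates and models of period maps}
\label{sec.graph}

Consider the following series of degree $0$ on $C$:
\[ w=(1-h\lambda)^{-1}\imath_U,\qquad u=\pi_Ue^\mu w,\qquad v=\pi_Ve^\mu w .\]
They take values in $\Hom^*(U,F)$, $\Hom^*(U,U)$ and $\Hom^*(U,V)$ respectively. The constant term of $v$ is $0$. That of $u$ is $1$, so $u$ is invertible.

\begin{proposition}\label{prop.graph}
The series $\Gamma=vu^{-1}$ is a quasi-isomorphism from $C$ to the trivial $L_\infty[1]$ algebra $\Hom^*(U,V)$.
\end{proposition}

\begin{proof}
Put $\delta=\pi_U\lambda w$. The values of $\lambda w$ map $U$ into $F$, so $\imath\pi\lambda w=\imath_U\delta$. Differentiating $w=\imath_U+h\lambda w$, and using $Dh=\imath\pi-1$ and $D\lambda=-\lambda^2$, we get
\[ Dw=(\imath\pi-1)\lambda w+h\lambda^2w+h\lambda\,Dw .\]
This says $(1-h\lambda)(Dw+\lambda w)=\imath_U\delta$, that is,
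\begin{equation}\label{equ.perturbation}
Dw+\lambda w=w\delta .
\end{equation}
Since $D(e^\mu)=e^\mu\lambda$, $D\pi_U=0$ and $D\pi_V=0$, it follows that
\begin{equation}\label{equ.key}
D(e^\mu w)=e^\mu w\delta,\qquad Du=u\delta,\qquad Dv=v\delta .
\end{equation}
Therefore
\[ D\Gamma=(Dv)u^{-1}-vu^{-1}(Du)u^{-1}=v\delta u^{-1}-v\delta u^{-1}=0,\]
and $\Gamma$ is a morphism.

Its linear coefficient is that of $v$, namely $(s^{-1}l,m)\mapsto\pi_V(m+hl)\imath_U=\pi_Vm\,\imath_U$. This is the composition
\[ C\longrightarrow M/L=\Hom^*(F,A/F)\longrightarrow\Hom^*(U,V).\]
The first arrow is surjective, and its kernel is the cone of the identity of $L$, which is acyclic. The second is induced by $\imath_U\colon U\to F$ and $\pi_V\colon A/F\to V$, which are homotopy equivalences by \eqref{equ.hodge}, because $h$ preserves $F$. So both arrows are quasi-isomorphisms.
\end{proof}

Denote by $\bi$ and $\bl$ the linear series $s^{-1}\xi\mapsto\bi_\xi$ and $s^{-1}\xi\mapsto\bl_\xi$ on $KS_X[1]$. The case $p=n$ of the next statement is \cite[Thm.~6.9]{BM}.

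\begin{theorem}\label{thm.period}
For every $p$, the series
\begin{equation}\label{equ.closed}
\sP_\infty=\Bigl(\pi_V\,e^{\bi}(1-h\bl)^{-1}\imath_U\Bigr)\Bigl(\pi_U\,e^{\bi}(1-h\bl)^{-1}\imath_U\Bigr)^{-1}
\end{equation}
is a morphism from $KS_X[1]$ to the trivial $L_\infty[1]$ algebra $\Hom^*(H_X^{\ge p,*},H_X^{<p,*})$, and it is an algebraic model of the $p$th period map. For $p=n$ its Taylor coefficients are
\begin{multline}\label{equ.taylor}
p_k(s^{-1}\xi_1\odot\cdots\odot s^{-1}\xi_k)\\
=\sum_{j=1}^k\sum_{\sigma\in S(j,1,\ldots,1)}\varepsilon(\sigma)\,\pi\,\bi_{\xi_{\sigma(1)}}\cdots\bi_{\xi_{\sigma(j)}}\,h\bl_{\xi_{\sigma(j+1)}}\cdots h\bl_{\xi_{\sigma(k)}}\,\imath_U ,
\end{multline}
where $S(j,1,\ldots,1)$ is the set of $\sigma\in S_k$ with $\sigma(1)<\cdots<\sigma(j)$.
\end{theorem}

\begin{proof}
We have $\mu\circ\sP^p=\bi$ and $\lambda\circ\sP^p=\bl$. Hence $\sP_\infty=\Gamma\circ\sP^p$, and Proposition~\ref{prop.graph} gives the first assertion.

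Let $p=n$. Contractions lower the holomorphic degree, so $\pi_U\bi=0$. Moreover $\pi(1-h\bl)^{-1}=\pi$, because $\pi h=0$. So the denominator in \eqref{equ.closed} is $1$, and
\[ \sP_\infty=\pi(e^{\bi}-1)(1-h\bl)^{-1}\imath_U=\sum_{k\ge1}\sum_{j=1}^k\pi\,\frac{\bi^j}{j!}\,(h\bl)^{k-j}\,\imath_U .\]
The series $\bi$ and $h\bl\colon s^{-1}\xi\mapsto h\bl_\xi$ are linear of degree $0$, so each summand is computed by \eqref{equ.product}. Since contractions commute in the graded sense, the $j!$ orderings of the first $j$ arguments contribute equally. This gives \eqref{equ.taylor}.
\end{proof}

This completes the proof of the main theorem. The identities \eqref{equ.key} also show that, on actual deformations, $\sP_\infty$ is the period map written in the standard chart of the Grassmannian.

\begin{corollary}\label{cor.graph}
Let $B$ be a local Artin $\C$-algebra with residue field $\C$, and let $\xi\in A_X^{0,1}(\Theta_X)\otimes\mathfrak m_B$ satisfy $\debar\xi=\frac12[\xi,\xi]$. Then $H^*(F_\xi)\to H\otimes B$ is injective, and its image is the graph of $\sP_\infty(\gamma)\colon U\otimes B\to V\otimes B$, where $\gamma=\sum_{k\ge0}(s^{-1}\xi)^{\odot k}/k!$.
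\end{corollary}

\begin{proof}
We have $\Delta\gamma=\gamma\otimes\gamma$ and $Q\gamma=0$. So the evaluation $f\mapsto f_\xi=(f\circ\sP^p)(\gamma)$ of series on $C$ is multiplicative and turns $D$ into $[d,-]$. Since $U$ has zero differential and $u_\xi$ is invertible, \eqref{equ.key} shows first that $\delta_\xi=0$, and then that $e^{\bi_\xi}w_\xi\colon U\otimes B\to F_\xi$ is a morphism of complexes of free $B$-modules. It reduces to $\imath_U$ modulo $\mathfrak m_B$, hence it is a quasi-isomorphism, by induction on the length of $B$. Its composition with $\pi$ is $(u_\xi,v_\xi)$, which is injective and has as image the graph of $v_\xi u_\xi^{-1}$.
\end{proof}

\begin{remark}
No automorphism of the target is hidden in the choice of $\Gamma$. By \eqref{equ.cone}, the natural inclusion $J\colon\Hom^*(U,V)\to C$, $f\mapsto(0,\imath f\pi_U)$, is a strict morphism. From $\lambda\circ J=0$ and $(\mu\circ J)^2=0$ we get $\Gamma\circ J=\id$. Thus $\Gamma$ is the inverse of $J$ in the homotopy category.
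\end{remark}

\bigskip
\section{Homotopy fiber products and the Yukawa algebra}
\label{sec.yukawa}

Recall that a homotopy fiber product of two morphisms of $L_\infty[1]$ algebras is obtained by factoring one of them as a quasi-isomorphism followed by a fibration, and pulling back the fibration along the other \cite{Brown,Hinich}. For an inclusion of trivial algebras this can be done by hand.

Given a morphism $\phi\colon N\to T''$ with $T''$ trivial, let $Y(\phi)$ be the graded space $N\times T''[-1]$ with the brackets
\begin{equation}\label{equ.Y}
\tilde q_k\bigl((c_1,st_1)\odot\cdots\odot(c_k,st_k)\bigr)=\bigl(q_k(c_1\odot\cdots\odot c_k),\,s\phi_k(c_1\odot\cdots\odot c_k)\bigr).
\end{equation}
The projection $S(Y(\phi))\to S(N)$ intertwines the associated coderivation $\tilde Q$ with $Q$. So the corestriction of $\tilde Q^2$ is the pull-back of $(q\circ Q,\,s\phi\circ Q)=0$, and $Y(\phi)$ is an $L_\infty[1]$ algebra.

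\begin{lemma}\label{lem.fiber}
Let $T=T'\oplus T''$ be a trivial algebra, $\rho\colon T\to T''$ the projection, $P\colon N\to T$ a morphism and $\phi=\rho\circ P$. Then $Y(\phi)$, with its projection to $N$, is a homotopy fiber product of $P$ and of the inclusion $T'\subset T$. Every quasi-isomorphism $K\colon N'\to N$ lifts to a quasi-isomorphism $Y(\phi\circ K)\to Y(\phi)$.
\end{lemma}

\begin{proof}
The only nonzero bracket of $Y(\rho)=T\times T''[-1]$ is the differential $(t,st'')\mapsto(0,s\rho(t))$. Hence $T'\to Y(\rho)\to T$ factors the inclusion as a strict quasi-isomorphism followed by a fibration.

Let $K\colon(N',Q')\to N$ be any morphism. By \eqref{equ.Y}, the lifts of $K$ to $Y(\phi)$ are the pairs $(K,sf)$, where $f$ is a $T''$-valued series on $N'$ of degree $-1$ with $f(1)=0$ and $f\circ Q'=\phi\circ K$. Since $\phi\circ K=\rho\circ(P\circ K)$, the same series $f$ describe the lifts of $P\circ K$ to $Y(\rho)$. This is the universal property of $Y(\phi)=N\times_TY(\rho)$.

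The same description gives a morphism $Y(\phi\circ K)\to Y(\phi)$ over $K$, with linear coefficient $K_1\times\id$. By the five lemma it is a quasi-isomorphism whenever $K$ is.
\end{proof}

Now let $p=n\ge2$, and take
\[ T=\Hom^*(H_X^{n,*},H_X^{<n,*}),\quad T'=\Hom^*(H_X^{n,*},H_X^{0<*<n,*}),\quad T''=\Hom^*(H_X^{n,*},H_X^{0,*}).\]
The Yukawa algebra $\Yuk_X$ is defined in \cite{BM} by letting $\Yuk_X[1]$ be the homotopy fiber product of $\sP_\infty\colon KS_X[1]\to T$ and $T'\subset T$. It is the derived version of the locus of deformations along which $F^nH^*$ stays inside $F^1H^*(X,\C)$. The following is \cite[Thm.~8.2]{BM}.

\begin{theorem}\label{thm.yukawa}
A model of $\Yuk_X[1]\to KS_X[1]$ is the first projection of
\[ KS_X[1]\times\Hom^*(H_X^{n,*},H_X^{0,*})[-1],\]
equipped with the brackets \eqref{equ.Y}, where $q_k$ are the brackets of $KS_X[1]$, $\phi_k=0$ for $k<n$ and, for $k\ge n$,
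\[ \phi_k(s^{-1}\xi_1\odot\cdots\odot s^{-1}\xi_k)=\!\!\sum_{\sigma\in S(n,1,\ldots,1)}\!\!\varepsilon(\sigma)\,\pi\,\bi_{\xi_{\sigma(1)}}\cdots\bi_{\xi_{\sigma(n)}}\,h\bl_{\xi_{\sigma(n+1)}}\cdots h\bl_{\xi_{\sigma(k)}}\,\imath_U .\]
\end{theorem}

\begin{proof}
The $j$th summand of \eqref{equ.taylor} maps $H_X^{n,*}$ to $H_X^{n-j,*}$, so $\rho$ retains only the one with $j=n$. Thus $\phi=\rho\circ\sP_\infty$, and Lemma~\ref{lem.fiber} applies.
\end{proof}

\bigskip
\section{K3 surfaces and the Morse lemma}
\label{sec.K3}

We use two standard facts. The first is the existence of minimal models: the cohomology of an $L_\infty[1]$ algebra $N$ has an $L_\infty[1]$ structure and a quasi-isomorphism to $N$ whose linear coefficient picks representatives \cite[Sec.~4.5]{Kontsevich}.

The second is the formal Morse lemma: a power series $g=g_2+g_3+\cdots$ in $t_1,\ldots,t_r$, whose quadratic part $g_2$ is nondegenerate, becomes $g_2$ after a formal change of coordinates. Indeed, if $g_k$ is the first nonzero term after $g_2$, we can write $g_k=\sum a_i\,\de g_2/\de t_i$ with the $a_i$ of degree $k-1$. The substitution $t_i\mapsto t_i-a_i$ removes this term, and one iterates.

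The following is \cite[Thm.~9.2]{BM}.

\begin{theorem}\label{thm.K3}
If $X$ is a K3 surface, then $\Yuk_X$ is quasi-isomorphic to the graded Lie algebra
\[ H^*(X,\Theta_X)\times\Hom^*(H^*(\Omega_X^2),H^*(\Oh_X)),\qquad[(\xi,a),(\eta,b)]=(0,(-1)^{|\xi|}\bi_\xi\bi_\eta).\]
In particular it is formal.
\end{theorem}

\begin{proof}
Contraction with a holomorphic volume form $\Omega$ gives $\Theta_X\simeq\Omega^1_X$, so $H^i(X,\Theta_X)=0$ for $i\ne1$. A minimal model $K\colon N\to KS_X[1]$ therefore has $N=H^1(X,\Theta_X)$ concentrated in degree $0$, and $N$ is trivial for degree reasons. By Theorem~\ref{thm.yukawa} and Lemma~\ref{lem.fiber}, $\Yuk_X[1]$ is quasi-isomorphic to $Y(g)$, where $g=\phi\circ K$.

The series $g$ has degree $0$, so it takes values in the line $(T'')^0=\Hom(H_X^{2,0},H_X^{0,2})$. It is thus an ordinary formal function on $N$. Since $\phi_1=0$, it has no linear term and its Hessian is $(\xi,\eta)\mapsto\pi\bi_\xi\bi_\eta\imath_U$. Now $\bi_\eta\Omega\wedge\Omega=0$ by type, and $\bi_\xi$ is a derivation of degree $0$. Together with Stokes' theorem this gives
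\[ \int_X\pi(\bi_\xi\bi_\eta\Omega)\wedge\Omega=\int_X\bi_\xi\bi_\eta\Omega\wedge\Omega=-\int_X\bi_\eta\Omega\wedge\bi_\xi\Omega .\]
The last pairing is nondegenerate, by Serre duality on $H^1(X,\Omega_X^1)$.

By the Morse lemma there is a formal change of coordinates $\tau$, that is, an automorphism of the trivial algebra $N$, such that $g\circ\tau$ is the quadratic part of $g$. By Lemma~\ref{lem.fiber}, $Y(g)$ is quasi-isomorphic to $Y(g\circ\tau)$, whose only nonzero bracket is $\tilde q_2(s^{-1}\xi\odot s^{-1}\eta)=s\pi\bi_\xi\bi_\eta\imath_U$. Since $T''[-2]=\Hom^*(H^*(\Omega_X^2),H^*(\Oh_X))$, this is the $L_\infty[1]$ algebra of the graded Lie algebra in the statement.
\end{proof}

\end{document}
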